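\documentclass[12pt]{amsart}

\usepackage{microtype}
\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Ball Quotients, Chern Numbers and Circle Actions]{Ball Quotients, Higher Chern Numbers and Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q30, Secondary 14E16, 14L30.}
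\keywords{Uniformisation, Chern numbers, crepant resolutions, circle actions}

\begin{document}

\begin{abstract}
M\"uller proved that Chern numbers detect whether a projective manifold with big and nef canonical divisor is a ball quotient. We give a simpler proof of this theorem and of the Chern number inequalities behind it. Stringy invariants and Batyrev's McKay correspondence are replaced by an elementary double count of the orbits of a circle action.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{ball quotient} we mean a complex projective manifold which is uniformised by the unit ball $\B^n\subseteq\CC^n$. A \emph{possibly singular ball quotient} is a variety $B'/\Gamma$, where $B'$ is a ball quotient and $\Gamma$ is a finite group acting on $B'$ freely in codimension one. Equivalently, it has the form $\B^n/\Lambda$ for a cocompact lattice $\Lambda$ acting freely in codimension one.

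For a projective manifold $X$ of dimension $n$, consider the numbers
\[
\delta_i(X):=\left(c_i(X)-\frac{1}{(n+1)^i}\binom{n+1}{i}c_1(X)^i\right)\cdot K_X^{n-i},\qquad 0\leq i\leq n.
\]
One always has $\delta_0(X)=\delta_1(X)=0$. If $X$ is a ball quotient, then all $\delta_i(X)$ vanish by Hirzebruch's proportionality principle \cite{Hir58}, see also \cite[Thm.\ 3.1]{KO80}. When $K_X$ is ample, the single equation $\delta_2(X)=0$ implies conversely that $X$ is a ball quotient \cite{Yau77}. When $K_X$ is only big and nef, there is a birational morphism $f\colon X\to X_\can$ onto the canonical model, with $K_{X_\can}$ ample and $K_X=f^*K_{X_\can}$, and it is $X_\can$ that is uniformised:

\begin{thm*}[Greb--Kebekus--Peternell--Taji {\cite[Thms.\ 1.1, 1.2]{GKPT19}}]
Let $X$ be a projective manifold of dimension $n\geq2$ with $K_X$ big and nef. Then $\delta_2(X)\geq0$. If $\delta_2(X)=0$, then $X_\can$ is a possibly singular ball quotient.
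\end{thm*}

Starting from this result, M\"uller showed that the remaining numbers $\delta_i(X)$ decide whether $f$ is an isomorphism. The purpose of this note is to give a simpler proof of his two theorems.

\begin{thm}[{\cite[Thm.\ 1.1]{Mul26}}]\label{thm-main}
A projective manifold $X$ of dimension $n$ with $K_X$ big and nef is a ball quotient if and only if $\delta_1(X)=\dots=\delta_n(X)=0$.
\end{thm}

This is the case $k=n$ of a finer statement.

\begin{thm}[{\cite[Thm.\ 1.2]{Mul26}}]\label{thm-ineq}
Let $X$ be a projective manifold of dimension $n$ with $K_X$ big and nef, and let $2\leq k\leq n$. If $\delta_1(X)=\dots=\delta_{k-1}(X)=0$, then
\[
\delta_k(X)\geq0.
\]
Equality holds precisely when $X_\can$ is a possibly singular ball quotient and $f\colon X\to X_\can$ is an isomorphism over the complement of a closed subset of codimension at least $k+1$ in $X_\can$.
\end{thm}

We keep two ingredients of \cite{Mul26}: the theorem of \cite{GKPT19} quoted above, and the idea of cutting $X_\can$ by pluricanonical divisors until its singularities are isolated. The difficulty is then to show that the exceptional fibre $E$ of a crepant resolution of an isolated quotient singularity $\CC^r/G$ has positive Euler number. In \cite{Mul26}, this is deduced from Batyrev's theorems \cite{Bat99} on the birational invariance of stringy Euler numbers and on their value for quotient singularities, which show that $e(E)$ is the number of conjugacy classes of $G$. Batyrev's proof of this formula uses non-Archimedean integration on arc spaces. Denef--Loeser \cite{DL02} obtain it by motivic integration, and McLean--Ritter \cite{MR23} by Floer theory.

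We prove the formula directly, in Lemma \ref{lem-key}. Scalar multiplication lifts to the resolution, and by crepancy its weights at every fixed point add up to $r$. For each root of unity $t$, we compute the Euler number of the space of circle orbits outside $E$ on which $t$ acts trivially. This can be done from the weights or from the eigenvalues of the elements of $G$. Summing the two answers over $t$ gives
\[
r\cdot e(E)=r\cdot\#\{\text{conjugacy classes of }G\}.
\]
The count needs only the Bia{\l}ynicki-Birula decomposition and the additivity of the Euler number. No arc spaces, log resolutions or stringy invariants occur, either in the argument or behind it.

The closest earlier argument is that of McLean--Ritter \cite{MR23}. They use the same circle action and the same description of its periodic orbits by eigenspaces, as input for a computation of symplectic cohomology. Our count may be viewed as a finite-dimensional substitute for that computation at the level of Euler numbers. The lifting of the action is due to Batyrev \cite[Prop.\ 8.2]{Bat99}, and its weights were used by Kaledin \cite[\S6]{Kal99} to study symplectic quotients. Balancing positive against negative weights is familiar from circle actions on compact manifolds, see Hattori \cite{Hat85}.

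All varieties are complex and quasi-projective, and our terminology from birational geometry is that of \cite{KM98}.

\section{Euler numbers of orbit spaces}

We write $e(-)$ for the Euler characteristic of rational cohomology with compact supports. It is additive for the decomposition of a locally compact space into a closed subset and its complement, and it is multiplicative on products. On complex varieties it agrees with the usual Euler number \cite[pp.\ 141--142]{Ful93}.

Given a possibly reducible variety $A$ with an algebraic $\CC^*$-action, set
\[
\eps(A):=e(A/S^1),
\]
where $S^1\subseteq\CC^*$ is the unit circle. This number is defined because $A$ can be stratified by invariant affine varieties, whose orbit spaces are semialgebraic sets. It is additive over partitions of $A$ into finitely many invariant locally closed subvarieties. Moreover, $\eps(U\times A)=e(U)\,\eps(A)$ if the action on $U$ is trivial.

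\begin{ex}\label{ex-linear}
Let $\CC^*$ act by scalars on a vector space $W$ of dimension $a\geq0$, and let $H$ be a finite group acting linearly on $W$. An $H$-invariant Hermitian norm identifies the $S^1$-orbit space of $(W\setminus0)/H$ with $\R_{>0}\times\mP(W)/H$, where $\mP(W)$ is the space of lines. We have $e(\R_{>0})=-1$, and $e(\mP(W)/H)=a$ because $H$ acts trivially on $H^*(\mP(W),\Q)$. Hence
\[
\eps\big((W\setminus0)/H\big)=-a\qquad\text{and}\qquad\eps(W/H)=1-a.
\]
In particular, $\eps(\CC^a)=1-a$ for a linear action with positive weights $w_1,\dots,w_a$. Indeed, the map $(z_i)\mapsto(z_i^{w_i})$ exhibits this action as the quotient of the scalar action by a finite diagonal group. The same formula holds if all weights are negative, since inverting an action does not change its orbits.
\end{ex}

On a smooth variety, $\eps$ can be computed from this example by means of the following classical result.

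\begin{thm}[Bia{\l}ynicki-Birula {\cite[\S4]{BB73}}]\label{thm-BB}
Let $\CC^*$ act on a smooth quasi-projective variety $M$ and let $F$ be a connected component of the fixed locus. The representation $T_yM$ does not depend on $y\in F$, up to isomorphism. Let $T^+$ and $T^-$ be its parts of positive and of negative weight. Then
\[
M_F^+:=\Big\{p\ \Big|\ \lim_{s\to0}s\cdot p\in F\Big\}\qquad\text{and}\qquad
M_F^-:=\Big\{p\ \Big|\ \lim_{s\to\infty}s\cdot p\in F\Big\}
\]
are locally closed in $M$, and $F$ is covered by Zariski open sets $U$ over which the limit map $M_F^\pm\to F$ is equivariantly isomorphic to the projection $U\times T^\pm\to U$.
\end{thm}

By additivity and Example \ref{ex-linear}, it follows that
\begin{equation}\label{eq-BB}
e(M_F^\pm)=e(F)\qquad\text{and}\qquad\eps(M_F^\pm)=e(F)\cdot\big(1-\dim T^\pm\big).
\end{equation}

\section{Proof of main results}

Let $S$ be a normal $\Q$-factorial variety, for instance a quotient of a smooth variety by a finite group. A \emph{crepant resolution} of $S$ is a projective birational morphism $f\colon Z\to S$ with $Z$ smooth and $K_Z=f^*K_S$. We use two standard properties.
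\begin{itemize}
\item[(a)] $f$ is an isomorphism over $S_\reg$, since its Jacobian has no zeros there.
\item[(b)] $f$ is the blow-up of the ideal $f_*\cO_Z(-D)$ for some effective exceptional divisor $D$. Indeed, there is an effective exceptional divisor whose negative is $f$-ample \cite[Lem.\ 2.62]{KM98}, and any sufficiently divisible multiple of it will do.
\end{itemize}

\begin{lem}\label{lem-key}
Let $V=\CC^r$ with $r\geq2$, and let $G\subseteq\GL(V)$ be a finite group acting freely on $V\setminus0$. Let $f\colon Z\to S$ be a crepant resolution, and let $x\in S$ be a point such that the analytic germ $(S,x)$ is isomorphic to $(V/G,0)$. Then $e(f^{-1}(x))$ is the number of conjugacy classes of $G$. In particular, $e(f^{-1}(x))\geq1$.
\end{lem}

\begin{proof}
\emph{Step 1: The action and its weights.}
Near $x$, the ideal in (b) contains a power of the maximal ideal. It therefore corresponds to an algebraic ideal on $V/G$ which is trivial away from $0$. The blow-up of that ideal agrees analytically with $f$ over a neighbourhood of $0$, so it is a crepant resolution with the same central fibre. Thus we may assume that $(S,x)=(V/G,0)$. Put $E:=f^{-1}(0)$.

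Let $\CC^*$ act on $S$ by scalars. As $Z$ is smooth, every exceptional divisor over $Z$ has positive discrepancy. So the $f$-exceptional prime divisors, viewed as valuations, are exactly the exceptional divisors over $S$ of discrepancy zero. The group $\CC^*$ permutes this finite set, and it does so trivially because it is divisible. Hence the ideal in (b) is homogeneous, and the action lifts to $Z$.

Let $F$ be a connected component of the fixed locus in $Z$, and let $w_1(F),\dots,w_r(F)$ be the weights of $T_yZ$ for $y\in F$. For $m=\#G$, the form $(dz_1\wedge\dots\wedge dz_r)^{\otimes m}$ descends to a generator of $\cO_S(mK_S)$. By crepancy, it pulls back to a nowhere vanishing section $\sigma$ of $\cO_Z(mK_Z)$, and $s^*\sigma=s^{rm}\sigma$ for all $s\in\CC^*$. Evaluating at $y$ gives
\begin{equation}\label{eq-weights}
w_1(F)+\dots+w_r(F)=r.
\end{equation}

\emph{Step 2: Counting orbits in two ways.}
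Let $t\in\CC^*$ be a root of unity. Its fixed locus $Z^t$ is smooth and $\CC^*$-invariant, and it contains every $F$. The weights of $Z^t$ along $F$ are those $w_i(F)$ for which $t^{w_i(F)}=1$. Let $a_F^+(t)$ of them be positive and $a_F^-(t)$ of them negative.

Since $f$ is proper, $\lim_{s\to0}s\cdot p$ exists for every $p\in Z$, while $\lim_{s\to\infty}s\cdot p$ exists if and only if $p\in E$. In the notation of Theorem \ref{thm-BB}, applied to the components of $Z^t$, this means that
\[
Z^t=\bigsqcup_F(Z^t)_F^+\qquad\text{and}\qquad Z^t\cap E=\bigsqcup_F(Z^t)_F^-.
\]
By \eqref{eq-BB}, the second partition for $t=1$ gives $e(E)=\sum_Fe(F)$, and the difference of the two partitions gives
\begin{equation}\label{eq-count-1}
-\eps(Z^t\setminus E)=\sum_Fe(F)\cdot\big(a_F^+(t)-a_F^-(t)\big).
\end{equation}

On the other hand, $Z\setminus E=(V\setminus0)/G$ by (a). The class of $v\neq0$ is fixed by $t$ if and only if $tv=gv$ for some $g\in G$. This $g$ is unique because $G$ acts freely, and replacing $v$ by $hv$ replaces $g$ by $hgh^{-1}$. Therefore
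\[
Z^t\setminus E=\bigsqcup_{g\in R}\big(\ker(g-t)\setminus0\big)\big/C(g),
\]
where $R\subseteq G$ is a set of representatives of the conjugacy classes and $C(g)$ is the centraliser of $g$. By Example \ref{ex-linear},
\begin{equation}\label{eq-count-2}
-\eps(Z^t\setminus E)=\sum_{g\in R}\dim\ker(g-t).
\end{equation}

\emph{Step 3: Summing over all roots of unity.}
For an integer $w\neq0$, the equation $t^w=1$ has $|w|$ solutions. Hence
\[
\sum_t\big(a_F^+(t)-a_F^-(t)\big)=\sum_{i=1}^rw_i(F)=r
\]
by \eqref{eq-weights}. Also $\sum_t\dim\ker(g-t)=r$, because $g$ has finite order. Comparing \eqref{eq-count-1} with \eqref{eq-count-2}, we obtain $r\cdot e(E)=r\cdot\#R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ineq}]
Write $B:=X_\can$ and $\delta_i:=\delta_i(X)$. If $B$ is not a possibly singular ball quotient, then $\delta_2>0$ by the theorem of Greb--Kebekus--Peternell--Taji. In that case $k=2$ and the assertion holds.

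So let $\pi\colon B'\to B=B'/\Gamma$ be the quotient of a ball quotient by a group of order $d$ acting freely in codimension one. By purity of the branch locus, $\Gamma$ acts freely over $B_\reg$, whereas every point over $B_\sing$ has a non-trivial stabiliser. By (a), $B_\reg$ is the largest open set over which $f$ is an isomorphism. Let $r\geq2$ be the codimension of $B_\sing$, with $r=\infty$ if $B$ is smooth. We claim that, for $1\leq j\leq n$,
\begin{equation}\label{eq-claim}
\delta_j=0\quad\text{if }j<r,\qquad\text{and}\qquad\delta_j>0\quad\text{if }j=r.
\end{equation}
This implies the theorem: the hypothesis forces $r\geq k$, so $\delta_k\geq0$, with equality if and only if $r\geq k+1$.

To prove the claim, note first that $K_{B'}^n=d\cdot K_B^n=d\cdot K_X^n$ and that $\delta_i(B')=0$ by proportionality. Thus
\begin{equation}\label{eq-delta}
\delta_i=c_i(X)\cdot K_X^{n-i}-\frac1d\,c_i(B')\cdot K_{B'}^{n-i},\qquad0\leq i\leq n.
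\end{equation}
Let $1\leq j\leq\min(r,n)$. By induction, we may assume that $\delta_i=0$ for all $i<j$. Choose $\ell$ such that $\ell K_B$ is very ample, and let $S\subseteq B$ be the intersection of $n-j$ general members of $|\ell K_B|$. By Bertini's theorem, $Z:=f^{-1}(S)$ and $S':=\pi^{-1}(S)$ are smooth and irreducible of dimension $j$. We have $S=S'/\Gamma$, and $Z\to S$ is a crepant resolution by adjunction.

The normal bundle of $Z$ in $X$ is a sum of $n-j$ copies of $\cO_Z(\ell K_X)$. So the Gauss--Bonnet formula reads
\[
e(Z)=\int_Xc(X)\cdot\left(\frac{\ell K_X}{1+\ell K_X}\right)^{n-j}=\sum_{i=0}^jb_i\,c_i(X)\cdot K_X^{n-i},
\]
where the $b_i$ depend only on $n,j,\ell$, and $b_j=\ell^{n-j}$. The same formula holds for $S'\subseteq B'$. By \eqref{eq-delta} and the induction hypothesis, we get $e(Z)-e(S')/d=\ell^{n-j}\delta_j$.

The set $\Sigma:=S\cap B_\sing$ is empty if $j<r$, and it is finite and non-empty if $j=r$. Over $S\setminus\Sigma$, the map $Z\to S$ is an isomorphism and $S'\to S$ is \'etale of degree $d$. Hence only the fibres over $\Sigma$ contribute to $e(Z)-e(S')/d$, and
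\begin{equation}\label{eq-local}
\ell^{n-j}\,\delta_j=\sum_{x\in\Sigma}\left(e\big(f^{-1}(x)\big)-\frac1{\#G_x}\right),
\end{equation}
where $G_x\subseteq\Gamma$ is the stabiliser of a point $x'\in\pi^{-1}(x)$.

If $j<r$, the sum is empty and $\delta_j=0$. Suppose that $j=r$, and let $x\in\Sigma$. The group $G_x$ is non-trivial and acts freely on a punctured neighbourhood of $x'$ in $S'$. By Cartan's lemma \cite{Car57}, it acts linearly in suitable holomorphic coordinates centred at $x'$. Thus Lemma \ref{lem-key} applies to $(S,x)$, and each summand in \eqref{eq-local} is at least $1-\frac12$. So $\delta_r>0$, which proves \eqref{eq-claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The condition is necessary by proportionality. Conversely, suppose that all $\delta_i(X)$ vanish. If $n=1$, then $X$ is a curve of genus at least two, so it is uniformised by the disc. If $n\geq2$, then Theorem \ref{thm-ineq} with $k=n$ shows that $X\cong X_\can=B'/\Gamma$, where $B'$ is a ball quotient and $\Gamma$ acts freely in codimension one. As $X$ is smooth, $B'\to X$ is \'etale by purity of the branch locus. Hence the universal cover of $X$ is $\B^n$.
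\end{proof}

\end{document}
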